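\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Self-Similarity in the Circular Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.~and M.~Meckes compared the eigenvalues of an $n\times n$ CUE matrix with a
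magnified arc of the spectrum of an $mn\times mn$ CUE matrix, and showed that
the numbers of points in a set of diameter $o(n^{-1/4})$ have nearly the same
law. We determine the total variation and Wasserstein distances between these
counts, up to absolute constants, for every set and all $m$ and $n$. The counts
turn out to merge even on macroscopic sets. We also find the order of the total
variation distance between the entire point configurations on every interval.
Finally, we show that the original conjecture of Coram and Diaconis on blocks
of $k$ consecutive eigenvalues fails on the full circle, and that for blocks of
at most half the spectrum it holds precisely on arcs of length
$o(1/\sqrt{\log k})$.
\end{abstract}

\maketitle

\section{Introduction}

Haar measure on the group of $N\times N$ unitary matrices defines the circular
unitary ensemble (CUE). The eigenvalues of a CUE matrix form a rotation
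invariant point process on the unit circle, and we write $\chi_N$ for the
process of their arguments in $[-\pi,\pi)$. The question of self-similarity is
whether a piece of this process, once magnified, looks like the spectrum of a
smaller CUE matrix.

Coram and Diaconis \cite{CD} proposed the following model. List the eigenangles
as $\vartheta_1<\dots<\vartheta_N$ and put
$\vartheta_{j+N}=\vartheta_j+2\pi$. Choose $J\in\{1,\dots,N\}$ and
$\phi\in[0,2\pi)$ uniformly, independently of each other and of the matrix.
For $1\le k<N$ let
\[
\xi_{N,k}=\left\{\phi+2\pi\,
\frac{\vartheta_{J+j}-\vartheta_J}{\vartheta_{J+k}-\vartheta_J}
\bmod 2\pi \;:\; 0\le j<k\right\}.
\]
Their hypothesis, as formulated in \cite{MM}, reads as follows.

\begin{conj}\label{C:CD}
For large $k$ and $N$, the processes $\xi_{N,k}$ and $\chi_k$ are statistically
indistinguishable.
\end{conj}

Motivated by this conjecture and by Rains' theorem on powers of CUE matrices
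\cite{Rains}, E.~and M.~Meckes \cite{MM} studied a model with deterministic
magnification. Let $\chi=\chi_n$, and let $\chi^{(m)}$ consist of the points of
$\chi_{mn}$ in $[-\pi/m,\pi/m)$, multiplied by $m$. We also allow $m=\infty$,
in which case $\chi^{(m)}$ is the sine process of intensity $n/2\pi$ restricted
to $[-\pi,\pi)$. For a Borel set $A\subseteq[-\pi,\pi)$, let $\cN_A$ and
$\cN_A^{(m)}$ be the numbers of points of $\chi$ and $\chi^{(m)}$ in $A$. Both
have mean $n\abs{A}/2\pi$. The main theorem of \cite{MM} says that if
$\diam A\le\pi$, then
\begin{equation}\label{E:MM}
d_{TV}\bigl(\cN_A,\cN_A^{(m)}\bigr)\le W_1\bigl(\cN_A,\cN_A^{(m)}\bigr)
\le\frac{\sqrt{mn}\,\abs{A}\diam A}{6\pi}.
\end{equation}
Its authors conjectured that the factor $\sqrt n$ and the restriction on the
diameter can both be removed, so that the counts merge whenever
$\abs{A}\to0$. They expected merging to fail for sets of fixed size.

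They also observed that the $W_1$ distance between counts is at most the trace
norm of the difference of the kernels. Cai and Taljan \cite{CT} used this to
obtain rates of convergence for Hermitian ensembles. For the convergence of CUE
counts to those of the sine process, Cai \cite{Cai} obtained a rate of roughly
$n^{-2}$, improving the rate $n^{-3/2}$ of \cite{MM}. This is the rate that
removing the factor $\sqrt n$ predicts.

Our main theorem gives the true size of both distances, with no hypothesis on
$A$. Throughout, $c$ and $C$ are positive absolute constants, $C_d$ depends
only on $d$, and $a\asymp b$ means $cb\le a\le Cb$. Unless stated otherwise,
$n\ge1$ and $m\in\{2,3,\dots\}\cup\{\infty\}$. We write
\[
V=\var\cN_A^{(m)},\qquad \Delta=\var\cN_A^{(m)}-\var\cN_A .
\]

\begin{thm}\label{T:counts}
For every Borel set $A\subseteq[-\pi,\pi)$, we have
$\E f(\cN_A)\le\E f(\cN_A^{(m)})$ for all convex $f$, and
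\begin{equation}\label{E:main}
d_{TV}\bigl(\cN_A,\cN_A^{(m)}\bigr)\asymp\frac{\Delta}{1+V},\qquad
W_1\bigl(\cN_A,\cN_A^{(m)}\bigr)\asymp\frac{\Delta}{\sqrt{1+V}}.
\end{equation}
Here
\begin{equation}\label{E:Delta}
\frac{D}{16\pi^2}\le\Delta\le\frac{D}{12\pi^2},\qquad
D=\int_A\int_A\frac{\sin^2(n(x-y)/2)}{\cos^2((x-y)/4)}\,dx\,dy.
\end{equation}
If $n,m,A$ vary so that $V\to\infty$ and $\Delta/V\to0$, then the two distances
in \eqref{E:main} are asymptotic to $\Delta/(\sqrt{2\pi e}\,V)$ and
$\Delta/\sqrt{2\pi V}$ respectively.
\end{thm}

\begin{cor}\label{T:explicit}
\leavevmode
\begin{enumerate}
\item[(a)] If $\diam A\le d<2\pi$, then
\[
d_{TV}\bigl(\cN_A,\cN_A^{(m)}\bigr)\le\frac{C_d\abs{A}^2}{\log(2+n\abs{A})},
\qquad
W_1\bigl(\cN_A,\cN_A^{(m)}\bigr)\le
\frac{C_d\abs{A}^2}{\sqrt{\log(2+n\abs{A})}}.
\]
\item[(b)] If $A$ is an interval of length $\theta\in(0,2\pi]$, then
\[
1+V\asymp\log(2+n\theta),\qquad
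\Delta\asymp\theta^2\min\{1,n\theta\}^2\log\frac{8\pi}{2\pi-\theta+1/n}.
\]
For fixed $m$ and fixed $\theta<2\pi$, as $n\to\infty$,
\[
d_{TV}\bigl(\cN_A,\cN_A^{(m)}\bigr)\sim
\frac{1}{\sqrt{2\pi e}\,\log n}\,
\log\frac{m\sin(\theta/2m)}{\sin(\theta/2)}.
\]
\item[(c)] If $A=[-\pi,-\pi+\frac1n)\cup[\pi-\frac1n,\pi)$, then
$d_{TV}(\cN_A,\cN_A^{(m)})\ge c$.
\end{enumerate}
\end{cor}

When $m=\infty$, the expression $m\sin(z/2m)$ means $z/2$.

By (a), the factor $\sqrt{mn}$ in \eqref{E:MM} can be replaced by a factor that
decays. In particular the counts merge uniformly over all sets of diameter at
most $d$, including sets of fixed size. By (b), the bounds in (a) are sharp for
intervals of length at least $1/n$, and the counts in intervals of length
$\theta_n$ merge if and only if $2\pi-\theta_n\ge n^{-o(1)}$. By (c), the
conjecture of \cite{MM} is false if no restriction at all is placed on the
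diameter. The reason is that $-\pi$ and $\pi$ are the same point for $\chi$,
but not for $\chi^{(m)}$.

A count is only one statistic. The next theorem compares the entire
configurations, and so covers every statistical test at once.

\begin{thm}\label{T:process}
\leavevmode
\begin{enumerate}
\item[(a)] If $\diam A\le d<2\pi$, then
$d_{TV}(\chi|_A,\chi^{(m)}|_A)\le C_d\Delta$, which is at most
$C_d\abs{A}^2$ after enlarging the constant.
\item[(b)] If $A$ is an interval of length $\theta\in(0,2\pi]$, then
\[
d_{TV}\bigl(\chi|_A,\chi^{(m)}|_A\bigr)\asymp\theta^2\min\{1,n\theta\}^2 .
\]
\end{enumerate}
\end{thm}

Thus the configurations on an interval merge exactly when its length tends to
zero. For the model of Coram and Diaconis the answer is different.

\begin{thm}\label{T:CD}
Let $1\le k<N$ and $\ell=\min\{k,N-k\}$. Let $I$ be an arc of length $\theta$,
and put $\varepsilon=d_{TV}(\xi_{N,k}|_I,\chi_k|_I)$.
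\begin{enumerate}
\item[(a)] If $\theta\le1$, then
$\varepsilon\le C\theta\bigl(\log(e/\theta)+\sqrt{\log(2+\ell)}\bigr)$.
\item[(b)] Suppose $\ell\to\infty$. Then $\varepsilon\to0$ if and only if
$\theta\sqrt{\log\ell}\to0$. If $\theta\sqrt{\log\ell}\to\infty$, then
$\varepsilon\to1$.
\item[(c)] If $\ell\to\infty$ and $G$ is a standard Gaussian variable, then
\[
\frac{\pi}{\sqrt{\log\ell}}\,\Bigl|\sum_{x\in\xi_{N,k}}e^{ix}\Bigr|
\Rightarrow\abs{G}.
\]
\end{enumerate}
\end{thm}

The trace of a CUE matrix has second absolute moment $1$. Part (c) therefore
shows that Conjecture \ref{C:CD} fails even if one looks only at the trace. The
failure is slow to appear, since $\sqrt{\log\ell}/\pi<1$ for $\ell\le19000$.
The condition $\theta\ll1/\sqrt{\log\ell}$ is the one suggested by an informal
argument for counts in \cite[Section 1]{MM}. Part (b) shows that it is
sufficient for the whole configuration, and also necessary.

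Some questions remain. Our lower bound for configurations is sharp only for
intervals. Theorem \ref{T:counts} uses the integrality of $m$, and for other
$m$ we prove only the bound conjectured in \cite{MM} (see
\eqref{E:real-m}). For the circular orthogonal and symplectic ensembles, where
\cite{MM} also predicted self-similarity, we prove an upper bound for counts in
intervals. We have no result for general $\beta$.

\medskip

Section \ref{S:dpp} proves Theorem \ref{T:counts} by a majorization argument,
and Section \ref{S:var} deduces Corollary \ref{T:explicit}. Section
\ref{S:process} contains a comparison result for determinantal processes and
the proof of Theorem \ref{T:process}. Section \ref{S:blocks} proves Theorem
\ref{T:CD}, and Section \ref{S:other} treats the other two classical ensembles.

We end the introduction by fixing the distances. For random elements $X,Y$ of
a common space, $d_{TV}(X,Y)=\sup_{\cE}\abs{\Prob[X\in\cE]-\Prob[Y\in\cE]}$.
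For integer-valued $X$ and $Y$,
\[
W_1(X,Y)=\sup_{f\ 1\text{-Lipschitz}}\abs{\E f(X)-\E f(Y)}
=\sum_{j\in\Z}\abs{\Prob[X\ge j]-\Prob[Y\ge j]}\ge d_{TV}(X,Y).
\]
For operators, $\norm{\cdot}_1$ and $\norm{\cdot}_2$ are the trace and
Hilbert--Schmidt norms. For sequences, $\norm{\cdot}_1$ is the $\ell^1$ norm.

\section{Determinantal point processes and the proof of Theorem
\ref{T:counts}}\label{S:dpp}

A point process is determinantal with kernel $K$ if its joint intensities are
$\det[K(x_i,x_j)]$. We use the same letter for a kernel and its integral
operator. Every self-adjoint operator $K$ of finite rank with $0\le K\le I$
defines such a process, whose law we call $P_K$. For bounded $f$,
\begin{equation}\label{E:var}
\var\sum_x f(x)=\int\abs{f(x)}^2K(x,x)\,dx
-\iint f(x)\overline{f(y)}\abs{K(x,y)}^2dx\,dy.
\end{equation}
If $K$ is a projection, this equals
$\frac12\iint\abs{f(x)-f(y)}^2\abs{K(x,y)}^2=\frac12\norm{[f,K]}_2^2$.

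\begin{lemma}[{\cite[Theorem 7]{HKPV}}]\label{T:HKPV}
Let $K=\sum_i\lambda_i\phi_i\phi_i^*$ be a spectral decomposition, and let
$B_i$ be independent Bernoulli variables with means $\lambda_i$. Given
$B=(B_i)$, sample the determinantal process with kernel
$K_B=\sum_iB_i\phi_i\phi_i^*$. The result has law $P_K$ and has exactly
$\sum_iB_i$ points.
\end{lemma}

The process $\chi^{(m)}$ is determinantal with kernel
\[
K_n^{(m)}(x,y)=\frac{1}{2\pi}\,\frac{\sin(nz/2)}{m\sin(z/2m)},\qquad z=x-y,
\]
and $\chi$ has kernel $K_n=K_n^{(1)}$; see \cite[Proposition 3]{MM}. As
$m\to\infty$ these kernels converge uniformly on $[-\pi,\pi]^2$, and by
Hadamard's inequality the $j$th joint intensity is at most $(n/2\pi)^j$. By
inclusion--exclusion, $\chi^{(m)}\to\chi^{(\infty)}$ in total variation, and
all moments of the counts converge. Our estimates are uniform in $m$, so we may
assume in the proofs that $m$ is finite. We also assume $\abs{A}>0$.

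By \eqref{E:var},
\begin{equation}\label{E:w}
\Delta=\frac1{4\pi^2}\int_A\int_A\sin^2\Bigl(\frac{nz}2\Bigr)w_m(z)\,dx\,dy,
\qquad
w_m(z)=\frac1{\sin^2(z/2)}-\frac1{m^2\sin^2(z/2m)}.
\end{equation}
For $\abs z<2\pi$ the function $w_m(z)$ increases with $m$. Moreover
$w_2(z)=\frac14\sec^2(z/4)$, and by telescoping
$w_\infty(z)=\sum_{j\ge0}4^{-j}w_2(2^{-j}z)\le\frac43w_2(z)$. This proves
\eqref{E:Delta}. In particular $\Delta>0$. (The variance comparison in
\cite[Theorem 9]{MM} is printed with the opposite sign.)

Let $U_p$ be multiplication by $e^{is_px}$, where $s_p=(2p-m+1)/2m$. Summing a
geometric series gives
\begin{equation}\label{E:average}
K_n^{(m)}=\frac1m\sum_{p=0}^{m-1}U_pK_nU_p^*
\quad\text{on }L^2(A).
\end{equation}
This identity was used in \cite[Section 4]{MM} to compare joint intensities. We
combine it with the majorization method for Bernoulli sums, which goes back to
Hoeffding \cite{Hoeffding} and Gleser \cite{Gleser}. A \emph{Bernoulli sum}
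will mean a finite sum of independent Bernoulli variables. For a sequence $r$
on $\Z$, put $\nabla r(j)=r(j)-r(j-1)$.

\begin{prop}\label{T:decomp}
Let $\mu=\E\cN_A$. There is a finite convex combination $q$ of mass functions
of Bernoulli sums, each with mean in $[\mu-2,\mu]$ and variance in
$[V-\Delta-\frac12,V]$, such that
\[
\Prob\bigl[\cN_A^{(m)}=j\bigr]-\Prob[\cN_A=j]=\frac\Delta2\,\nabla^2q(j),
\qquad j\in\Z.
\]
\end{prop}

\begin{proof}
Let $\lambda,\lambda'\in[0,1]^{mn}$ list the eigenvalues of $K_n$ and
$K_n^{(m)}$ on $L^2(A)$, padded with zeros. The sum of the $j$ largest
eigenvalues of a self-adjoint operator is convex and unitarily invariant, and
the two traces are equal. So \eqref{E:average} shows that $\lambda$ majorizes
$\lambda'$. By the Hardy--Littlewood--P\'olya lemma \cite[Lemma 2.B.1]{MOA},
one can pass from $\lambda$ to $\lambda'$, up to order, in finitely many steps
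of the following kind: two entries $a,b$ are replaced by $a',b'$ lying between
them, with $a'+b'=a+b$.

Consider the Bernoulli sum whose parameters are the current entries. Step $i$
preserves its mean and increases its variance by
$\delta_i=2(a'b'-ab)\ge0$. By Lemma \ref{T:HKPV}, $\sum_i\delta_i=\Delta$.
Since
\[
(1-a+as)(1-b+bs)=1+(a+b)(s-1)+ab(s-1)^2,
\]
step $i$ changes the probability generating function by
$\frac12\delta_i(1-s)^2R_i(s)$, where $R_i$ is the generating function of the
sum over the untouched entries. Thus the mass function changes by
$\frac12\delta_i\nabla^2r_i$, where $r_i$ is the mass function of that sum.
Omitting two entries lowers the mean by at most $2$ and the variance by at most
$\frac12$. Take $q=\Delta^{-1}\sum_i\delta_ir_i$.
\end{proof}

We need the following standard smoothness properties. Let $\varphi$ be the
standard Gaussian density.

\begin{lemma}\label{T:smooth}
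Let $r$ be the mass function of a Bernoulli sum with mean $a$ and variance $v$.
Then
\[
\norm{\nabla r}_1=2\max r\le\frac{C}{\sqrt{1+v}},\qquad
\norm{\nabla^2r}_1=2(\max\nabla r-\min\nabla r)\le\frac{C}{1+v}.
\]
As $v\to\infty$, with $x=(j-a)/\sqrt v$, we have
$\sqrt v\,r(j)-\varphi(x)\to0$ and $v\nabla r(j)-\varphi'(x)\to0$, uniformly in
$j$ and in the sum.
\end{lemma}

\begin{proof}
Convolution with $(1-p,p)$ does not increase the number of sign changes of a
sequence. So the signs of $\nabla r$ follow the pattern $+,-$, and those of
$\nabla^2r$ follow the pattern $+,-,+$. This gives the two equalities. Next,
$\abs{1-p+pe^{it}}^2=1-4p(1-p)\sin^2(t/2)$, so the characteristic function
satisfies $\abs{\hat r(t)}\le e^{-2vt^2/\pi^2}$ on $[-\pi,\pi]$. The
inequalities follow from
\[
\nabla^hr(j)=\frac1{2\pi}\int_{-\pi}^{\pi}(1-e^{it})^h\,\hat r(t)e^{-ijt}\,dt,
\qquad h=0,1.
\]
For the limits, substitute $t=s/\sqrt v$, and use Lindeberg's central limit
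theorem and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counts}]
Let $S$ have mass function $q$. Proposition \ref{T:decomp} gives
\begin{equation}\label{E:second}
\E f\bigl(\cN_A^{(m)}\bigr)-\E f(\cN_A)
=\frac\Delta2\,\E\bigl[f(S+2)-2f(S+1)+f(S)\bigr],
\end{equation}
which proves the convex ordering. It also gives
\begin{equation}\label{E:exact}
d_{TV}=\frac\Delta4\norm{\nabla^2q}_1,\qquad
W_1=\frac\Delta2\norm{\nabla q}_1 .
\end{equation}

If $\Delta\le V/2$, each component of $q$ has variance $v$ with
$1+v\ge(1+V)/2$, and the upper bounds in \eqref{E:main} follow from Lemma
\ref{T:smooth}. If $V\le1$, they follow from $d_{TV}\le W_1\le\Delta$. In the
remaining case $\Delta/(1+V)\ge\frac14$, and they follow from $d_{TV}\le1$ and
$W_1\le2\sqrt V$.

For the lower bounds, put $\tau=(1+V)^{-1/2}$ and $f(j)=\cos\tau(j-\mu)$. Since
$\E(S+1-\mu)^2\le V+1$, we have $\E\cos\tau(S+1-\mu)\ge\frac12$. The right side
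of \eqref{E:second} therefore has absolute value
\[
\Delta(1-\cos\tau)\,\E\cos\tau(S+1-\mu)\ge\frac{\Delta\tau^2}{5}.
\]
As $f$ is bounded by $1$ and is $\tau$-Lipschitz, we get
$d_{TV}\ge\Delta\tau^2/10$ and $W_1\ge\Delta\tau/5$.

Finally let $V\to\infty$ and $\Delta/V\to0$. All components of $q$ then have
variance $(1+o(1))V$ and mean $\mu+O(1)$. The limits in Lemma \ref{T:smooth}
thus hold for each component, and hence for $q$, with $(a,v)=(\mu,V)$. Note
that $\max\varphi'=-\min\varphi'=\varphi(1)$. The triangle inequality gives
\[
\norm{\nabla q}_1\le\frac{2\varphi(0)+o(1)}{\sqrt V},\qquad
\norm{\nabla^2q}_1\le\frac{4\varphi(1)+o(1)}{V}.
\]
The reverse inequalities follow from $\norm{\nabla q}_1\ge2\max q$ and
$\norm{\nabla^2q}_1\ge2(\max\nabla q-\min\nabla q)$. Now apply
\eqref{E:exact}.
\end{proof}

\section{Variance asymptotics}\label{S:var}

Part (a) of the next lemma is well known; compare \cite[Section 3]{MM}.

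\begin{lemma}\label{T:variance}
\leavevmode
\begin{enumerate}
\item[(a)] The number of points of $\chi_N$ in an arc of length $\alpha$ has
variance
\[
\pi^{-2}\log\bigl(1+N\min\{\alpha,2\pi-\alpha\}\bigr)+O(1),
\]
uniformly in $N$ and $\alpha$.
\item[(b)] If $f$ is a function on the circle that vanishes off an open arc of
length $\alpha$ and is $(L/\alpha)$-Lipschitz, then
$\var\sum_{x\in\chi_N}f(x)\le L^2$.
\item[(c)] For every Borel set $A\subseteq[-\pi,\pi)$, we have
$1+V\ge c\log(2+n\abs A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By passing to the complement we may assume $\alpha\le\pi$. The variance is
\[
\frac1{2\pi^2}\int_0^\pi\min\{z,\alpha\}\frac{\sin^2(Nz/2)}{\sin^2(z/2)}\,dz
=\frac1{\pi^2}\int_0^{N\alpha}\frac{1-\cos s}{s}\,ds+O(1),
\]
because $\sin^{-2}(z/2)=4z^{-2}+O(1)$ and $\alpha\int_\alpha^\pi z^{-2}dz\le1$.

(b) We have $\abs{K_N(x,y)}\le1/(2\dist(x,y))$ and
$\abs{f(x)-f(y)}\le L\min\{1,\dist(x,y)/\alpha\}$. So the variance is at most
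$\alpha L^2\int_\R\min\{1,\abs z/\alpha\}^2(4z^2)^{-1}dz=L^2$.

(c) The kernel $K_n^{(m)}$ is a projection on an interval of length
$2\pi m\ge4\pi$, and its modulus is periodic. Hence
\[
V\ge\int_0^{2\pi}\frac{\sin^2(nz/2)}{\pi^2z^2}\,\omega(z)\,dz,\qquad
\omega(z)=\abs A-\abs{A\cap(A+z)}.
\]
If $E\subseteq\R$ and $\abs E\le2\abs A$, the Riesz rearrangement inequality
\cite[Theorem 3.7]{LL} gives
\[
\int_E\abs{A\cap(A+z)}dz\le\int_{-\abs E/2}^{\abs E/2}(\abs A-\abs z)\,dz,
\]
that is, $\int_E\omega\ge\abs E^2/4$. Let $r=2^{j+1}\pi/n$ with $j\ge0$ and
$2r\le\abs A$, and take $E=\{z\in[r,2r]:\sin^2(nz/2)\ge\frac12\}$. Then
$\abs E=r/2$, so $[r,2r]$ contributes at least $1/(128\pi^2)$ to the lower
bound for $V$. There are at least $\log_2(n\abs A/4\pi)$ such values of $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T:explicit}]
(a) By \eqref{E:Delta}, $\Delta\le\abs A^2/(12\pi^2\cos^2(d/4))$. Combine this
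with \eqref{E:main} and Lemma \ref{T:variance}(c).

(b) The variable $\cN_A^{(m)}$ counts the points of $\chi_{mn}$ in an arc of
length $\theta/m\le\pi$. So $V=\pi^{-2}\log(1+n\theta)+O(1)$. Next,
\begin{equation}\label{E:sinc}
\int_A\int_A\sin^2\frac{n(x-y)}2\,dx\,dy
=\frac{\theta^2}2\left(1-\frac{\sin^2(n\theta/2)}{(n\theta/2)^2}\right)
\asymp\theta^2\min\{1,n\theta\}^2 .
\end{equation}
Together with \eqref{E:Delta}, this gives the estimate for $\Delta$ when
$\theta\le\pi$, and shows that $\Delta\ge c$ when $\theta\ge\pi$. In the latter
case Lemma \ref{T:variance}(a) also gives
\[
\Delta=\frac1{\pi^2}\log\frac{\theta+1/n}{2\pi-\theta+1/n}+O(1),
\]
and the estimate follows.

For fixed $m$ and $\theta<2\pi$, note that $w_m(z)$ is four times the second
derivative of $\log\frac{m\sin(z/2m)}{\sin(z/2)}$. By \eqref{E:w} and the
Riemann--Lebesgue lemma,
\[
\Delta\to\frac1{4\pi^2}\int_0^\theta(\theta-z)w_m(z)\,dz
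=\frac1{\pi^2}\log\frac{m\sin(\theta/2m)}{\sin(\theta/2)}.
\]
Since $V\sim\pi^{-2}\log n$, the last assertion of Theorem \ref{T:counts}
applies.

(c) If $x$ lies in the right component of $A$ and $y$ in the left, then
$x-y=2\pi-r$ with $0<r\le2/n$. The integrand in \eqref{E:Delta} is then
$\sin^2(nr/2)/\sin^2(r/4)\ge cn^2$. So $\Delta\ge c$, while
$V\le\E\cN_A^{(m)}=1/\pi$.
\end{proof}

\section{Comparison of point configurations}\label{S:process}

On a finite ground set, the first inequality below follows from a theorem of
Bittel, Mele, Eisert and Leone \cite{BMEL} on free-fermionic states, which they
also prove by differentiating along a path of kernels. We give an elementary
argument that yields the second-order inequality as well.

\begin{prop}\label{T:comparison}
Let $K,\widetilde K,K_0,\dots,K_{m-1}$ be self-adjoint operators of finite rank
on $L^2(A)$ with spectrum in $[0,1]$. Then
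\begin{equation}\label{E:first}
d_{TV}(P_K,P_{\widetilde K})\le\Vert K-\widetilde K\Vert_1 .
\end{equation}
If $K=\frac1m\sum_pK_p$, then
\begin{equation}\label{E:quadratic}
d_{TV}\Bigl(P_K,\frac1m\sum_pP_{K_p}\Bigr)\le\frac1m\sum_p\norm{K_p-K}_1^2 .
\end{equation}
\end{prop}

\begin{proof}
Fix a space $E$ of finite dimension $r$ that contains all the ranges. For a
self-adjoint operator $M$ on $E$, let $P_M$ be the signed measure on
configurations of at most $r$ points whose $p$-point Janossy density is
\[
\sum_{h=0}^{r-p}\frac{(-1)^h}{h!}\int_{A^h}
\det[M(x_i,x_j)]_{i,j=1}^{p+h}\,dx_{p+1}\cdots dx_{p+h}.
\]
It depends polynomially on $M$, and it is the determinantal law when
$0\le M\le I$. For bounded $g$,
\[
\int\prod_x(1+g(x))\,dP_M=\det(I+\Gamma M),
\]
where $\Gamma$ is the compression to $E$ of multiplication by $g$. These
integrals determine the signed measure.

Let $v_1,\dots,v_j\in E$ be orthonormal, and let $Q$ be the projection onto
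their orthogonal complement in $E$. We claim that $P_{M+\sum t_iv_iv_i^*}$ is
affine in each $t_i$, and that its coefficient of $t_1\cdots t_j$ does not
change when $M$ is replaced by $QMQ$. Indeed, for invertible $\Gamma$,
\[
\det\Bigl(I+\Gamma\bigl(M+\textstyle\sum t_iv_iv_i^*\bigr)\Bigr)
=\det\Gamma\,\det\Bigl(\Gamma^{-1}+M+\textstyle\sum t_iv_iv_i^*\Bigr).
\]
In an orthonormal basis beginning with the $v_i$, the $t_i$ occupy distinct
diagonal entries, so both properties hold for this determinant. By continuity
they hold for every matrix $\Gamma$, and the claim follows.

Fix an event $\cE$ and put $\Phi(M)=P_M(\cE)$. Write $\partial_v$ for the
derivative in the direction $vv^*$. For orthonormal $v,w$ the claim gives
$\partial_v^2\Phi=0$ and
\begin{align*}
\partial_v\Phi(M)&=\Phi(M_1+vv^*)-\Phi(M_1),\\
\partial_v\partial_w\Phi(M)&=\Phi(M_2+vv^*+ww^*)-\Phi(M_2+vv^*)
-\Phi(M_2+ww^*)+\Phi(M_2),
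\end{align*}
where $M_1$ and $M_2$ are the compressions of $M$ to $v^\perp$ and
$\{v,w\}^\perp$. If $0\le M\le I$, every term on the right is a probability.
Hence $\abs{\partial_v\Phi}\le1$ and $\abs{\partial_v\partial_w\Phi}\le2$.
Diagonalizing a self-adjoint $H$, we obtain
\[
\abs{\Phi'(M)[H]}\le\norm H_1,\qquad\abs{\Phi''(M)[H,H]}\le2\norm H_1^2
\]
on the convex set $\{0\le M\le I\}$. The first bound proves \eqref{E:first}.
The second gives
$\abs{\Phi(K_p)-\Phi(K)-\Phi'(K)[K_p-K]}\le\norm{K_p-K}_1^2$. On averaging over
$p$ the linear terms cancel, which proves \eqref{E:quadratic}.
\end{proof}

\begin{lemma}\label{T:trace}
Let $\diam A\le d$, and let $h(z)=\sum_jh_jz^j$ have radius of convergence
greater than $d$. For real $n>0$, let $\Sigma$ and $\Sigma_h$ be the operators
on $L^2(A)$ with kernels $\sin(n(x-y)/2)$ and $h(x-y)\sin(n(x-y)/2)$. Then
\[
\norm{\Sigma_h}_1\le\norm\Sigma_1\sum_j\abs{h_j}d^j,\qquad
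\norm\Sigma_1\le\min\bigl\{\abs A,\sqrt2\norm\Sigma_2\bigr\}.
\]
\end{lemma}

\begin{proof}
Choose $x_0$ with $\abs{x-x_0}\le d/2$ on $A$. Multiplying a kernel by $x-y$
amounts to taking the commutator with multiplication by $x-x_0$, and this
multiplies the trace norm by at most $d$. The operator $\Sigma$ is a sum of two
rank-one operators, each of norm $\abs A/2$.
\end{proof}

For real $m\in[1,\infty]$, put $g_m(z)=\csc(z/2)-m^{-1}\csc(z/2m)$. The
expansion $\csc u=u^{-1}+\sum_{j\ge1}c_ju^{2j-1}$ has $c_j>0$. So
$g_m(z)=\sum_jc_j(1-m^{-2j})(z/2)^{2j-1}$ has nonnegative coefficients. For
real $n>0$ and $\diam A\le d<2\pi$, Lemma \ref{T:trace} gives, on $L^2(A)$,
\begin{equation}\label{E:real-m}
\bigl\Vert K_n-K_n^{(m)}\bigr\Vert_1\le\frac{\abs A}{2\pi}\,g_m(d),
\qquad\text{which is at most }\frac{\abs A\,d}{16\pi}\text{ if }d\le\pi.
\end{equation}
The last step uses $g_m(d)\le d\,g_\infty(\pi)/\pi\le d/8$. Whenever $n$ and
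$mn$ are integers, \eqref{E:real-m} bounds the total variation distance between
the configurations, by \eqref{E:first}. It also bounds the $W_1$ distance
between the counts, by the remark in \cite[Section 2]{MM}.

\begin{proof}[Proof of Theorem \ref{T:process}]
(a) The kernels $U_pK_nU_p^*$ in \eqref{E:average} all have the same joint
intensities, so they all define $\chi|_A$. By \eqref{E:quadratic},
\[
d_{TV}\bigl(\chi|_A,\chi^{(m)}|_A\bigr)\le
\max_p\bigl\Vert U_pK_nU_p^*-K_n^{(m)}\bigr\Vert_1^2 .
\]
The operator inside the norm is $\Sigma_h$ with
\[
h(z)=\frac{e^{is_pz}-\frac1m\sum_{j}e^{is_jz}}{2\pi\sin(z/2)}.
\]
This function is holomorphic for $\abs z<2\pi$. Since $\abs{s_j}\le\frac12$, it
is bounded on the circle $\abs z=(d+2\pi)/2$ by a constant depending only on
$d$. Cauchy's estimates give $\sum_j\abs{h_j}d^j\le C_d$. By Lemma
\ref{T:trace} and \eqref{E:Delta}, the distance is at most
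$C_d\norm\Sigma_2^2\le C_dD\le16\pi^2C_d\Delta$.

(b) The distance is at most $1$ and increases with $A$, so we may assume
$\theta\le\pi$. The upper bound then follows from (a) and Corollary
\ref{T:explicit}(b). If $n\theta\le1$, then $V\le1$, and the lower bound
follows from the one for counts.

Suppose $n\theta\ge1$. Let $f$ be the symmetric tent function of height $1$ on
$A$. Let $\psi(u)$ and $\psi_m(u)$ be the characteristic functions of
$\sum f(x)$ for $\chi$ and $\chi^{(m)}$. With $g=e^{iuf}-1$, they equal
$\det(I+gK_n)$ and $\det(I+gK_n^{(m)})$. For complex $\abs u\le\frac14$ we have
$\abs g\le\frac13$, so
\[
\Psi(u):=\log\frac{\psi_m(u)}{\psi(u)}
=\sum_{j\ge1}\frac{(-1)^{j-1}}j\tr\bigl[(gK_n^{(m)})^j-(gK_n)^j\bigr]
\]
is holomorphic. By \eqref{E:real-m},
$\abs{\Psi(u)}\le\sum_j3^{-j}\Vert K_n^{(m)}-K_n\Vert_1\le\theta^2$.

The two statistics have equal means, so $\Psi(0)=\Psi'(0)=0$. By \eqref{E:var},
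\[
-\Psi''(0)=\frac1{4\pi^2}\int_A\int_A
f(x)f(y)\sin^2\Bigl(\frac{nz}2\Bigr)w_m(z)\,dx\,dy\ge c\theta^2 .
\]
Here we used $w_m\ge\frac14$, and \eqref{E:sinc} on the middle half of $A$,
where $f\ge\frac12$. Cauchy's estimates now give
$\operatorname{Re}\Psi(u)\le-c\theta^2u^2+C\theta^2u^3$ for
$0\le u\le\frac18$. Fix a small absolute $u>0$ for which this is at most
$-c'\theta^2$. By Lemma \ref{T:variance}(b),
$\abs{\psi(u)}\ge1-2u^2\ge\frac12$. Therefore
\[
2\,d_{TV}\bigl(\chi|_A,\chi^{(m)}|_A\bigr)\ge\abs{\psi(u)-\psi_m(u)}
\ge\tfrac12\bigl(1-e^{-c'\theta^2}\bigr)\ge c\theta^2 .\qedhere
\]
\end{proof}

\section{Blocks of consecutive eigenvalues}\label{S:blocks}

In this section we rescale to unit density. Let $X=\frac N{2\pi}\chi_N$, viewed
on the circle $\R/N\Z$. Its kernel can be taken to be the projection $\Pi$ onto
the span $E$ of the functions $e^{2\pi ijx/N}$, $0\le j<N$. We have
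$\Pi(x,x)=1$ and $\abs{\Pi(x,y)}\le1/(2\dist(x,y))$.

Put $x_j=\frac N{2\pi}(\vartheta_{J+j}-\vartheta_J)$, and let
\[
X^0=\{x_1<\dots<x_{N-1}\}\subset(0,N),\qquad T=x_k .
\]
Then $\xi_{N,k}=\{2\pi(x_j/T-u)\bmod2\pi:0\le j<k\}$, where $u$ is uniform on
$(0,1)$ and independent of $X^0$.

The density of $X^0$ is Weyl's density with one point fixed at $0$. So $X^0$ is
determinantal, and its kernel is the projection $\Pi^0$ onto
$\{p\in E:p(0)=0\}$. Fixing a second point at $t\in(0,N)$ leaves a
determinantal process $X^t$, whose kernel is the projection $\Pi^t$ onto
$\{p\in E:p(0)=p(t)=0\}$. Thus $\Pi-\Pi^0$ and $\Pi-\Pi^t$ are projections of
ranks one and two.

Let $\rho(t)=\Pi^0(t,t)$, and let $L_t$ be the number of points of $X^t$ in
$(0,t)$. For $1\le j\le N-1$ and bounded $H$, Campbell's formula gives
\begin{equation}\label{E:Campbell}
\E H(x_j,X^0\setminus\{x_j\})
=\int_0^N\rho(t)\,\E\bigl[H(t,X^t);\,L_t=j-1\bigr]\,dt .
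\end{equation}
In particular,
\begin{equation}\label{E:mass}
\int_0^N\rho(t)\,\Prob[L_t=j]\,dt\le1\qquad\text{for every }j\in\Z.
\end{equation}

\begin{lemma}\label{T:T}
We have $\E\abs{T-k}\le C\sqrt{\log(2+\ell)}$. If $\ell\to\infty$, then
$\pi(T-k)/\sqrt{\log\ell}\Rightarrow G$.
\end{lemma}

\begin{proof}
Let $M_t$ count the points of $X^0$ in $W=(0,t]$, so that
$\{T\le t\}=\{M_t\ge k\}$. It is a Bernoulli sum with mean in $[t-1,t]$. Its
standard deviation is $\norm{\one_W\Pi^0\one_{W^c}}_2$, which is within $1$ of
$\norm{\one_W\Pi\one_{W^c}}_2$. By Lemma \ref{T:variance}(a),
\[
\sqrt{\var M_t}=\pi^{-1}\sqrt{\log(1+\min\{t,N-t\})}+O(1).
\]
Chebyshev's inequality at $t=k\pm s$ gives
$\Prob[\abs{T-k}>s]\le Cs^{-2}\log(2+\ell+s)$. Integrating over
$s\ge\sqrt{\log(2+\ell)}$ proves the first assertion. For the second, apply the
central limit theorem to $M_t$ at $t=k+y\sqrt{\log\ell}/\pi$.
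\end{proof}

By rotation invariance we may take $I=[-\theta/2,\theta/2]$. For $0<t<N$, let
$Q_t$ be the law of $(\frac Nt\chi_N)|_I$. This is the determinantal law on $I$
with kernel $K_t^{(N/t)}$.

The main step is to show that the random magnification factor is nearly
independent of the points that it magnifies.

\begin{prop}\label{T:mixture}
If $\theta\le1$, then
$d_{TV}(\xi_{N,k}|_I,\,\E Q_T)\le C\theta\log(e/\theta)$.
\end{prop}

\begin{proof}
Let $\eta=\theta/4\pi$. At a cost of $4\eta$, we consider only
$u\in[2\eta,1-2\eta]$. Fix such a $u$, and for $0<t<N$ put
\[
W=(0,t),\qquad Z=[(u-\eta)t,(u+\eta)t]\subset W .
\]
When $T=t$, the configuration $\xi_{N,k}|_I$ is the image of $X^0|_Z$ under
$x\mapsto2\pi(x/t-u)$. By rotation invariance, the image of $X|_Z$ under the
same map has law $Q_t$.

Write $\one_W\Pi^t\one_W=\sum_i\lambda_i\phi_i\phi_i^*$, and realize $X^t|_W$
as in Lemma \ref{T:HKPV}, so that $L_t=\sum_iB_i$. Apply \eqref{E:Campbell},
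and then apply \eqref{E:first} conditionally on $B$. For every event $\cE$ this
gives
\begin{equation}\label{E:decouple}
\bigl|\Prob[\xi_{N,k}|_I\in\cE\mid u]-\E Q_T(\cE)\bigr|
\le\int_0^N\rho(t)\,
\E\bigl[\norm{\one_Z(K_B-\Pi)\one_Z}_1;\,L_t=k-1\bigr]dt .
\end{equation}
By the triangle inequality,
\[
\norm{\one_Z(K_B-\Pi)\one_Z}_1\le a+\sum_i\abs{B_i-\lambda_i}\int_Z\abs{\phi_i}^2,
\qquad a=\int_Z(\Pi-\Pi^t)(x,x)\,dx .
\]
Since $B_i$ is independent of $L_t-B_i$,
\begin{align*}
\E\bigl[\abs{B_i-\lambda_i};\,L_t=k-1\bigr]
&=\lambda_i(1-\lambda_i)\,\Prob\bigl[L_t-B_i\in\{k-2,k-1\}\bigr]\\
&\le\lambda_i(1-\lambda_i)\,\Prob[k-2\le L_t\le k].
\end{align*}
The expectation in \eqref{E:decouple} is therefore at most
$(a+b)\,\Prob[k-2\le L_t\le k]$, where
\[
b=\sum_i\lambda_i(1-\lambda_i)\int_Z\abs{\phi_i}^2
=\int_Z\int_{W^c}\abs{\Pi^t(x,y)}^2dy\,dx .
\]
The last equality holds because $\Pi^t$ is a projection.

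Put $\delta=\min\{u,1-u\}-\eta$. The set $Z$ has length $2\eta t$ and lies at
distance $\delta t$ from $W^c$. As $\Pi-\Pi^t$ is also a projection,
\[
b\le2a+2\int_Z\int_{W^c}\abs{\Pi(x,y)}^2dy\,dx
\le2a+4\eta t\int_{\abs z\ge\delta t}\frac{dz}{4z^2}=2a+\frac{2\eta}\delta .
\]
Now integrate over $u\in[2\eta,1-2\eta]$ with $t$ fixed. A given $x$ belongs to
$Z$ for a set of $u$ of measure at most $2\eta$, so
$\int a\,du\le2\eta\tr(\Pi-\Pi^t)=4\eta$. Also
$\int\delta^{-1}du\le2\log(1/\eta)$. Hence
$\int(a+b)\,du\le12\eta+4\eta\log(1/\eta)$ for every $t$. By \eqref{E:mass},
the remaining integral $\int\rho(t)\Prob[k-2\le L_t\le k]\,dt$ is at most $3$.
\end{proof}

We will use Soshnikov's mesoscopic central limit theorem
\cite[Theorem 1]{Soshnikov}. If $f$ is a nonzero real Schwartz function,
$R\to\infty$ and $R/N\to0$, then
\[
\sum_{x\in\chi_N}f(Rx)-\frac N{2\pi R}\int f
\]
converges in law to a centered Gaussian whose variance $\sigma^2>0$ depends
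only on $f$.

\begin{proof}[Proof of Theorem \ref{T:CD}]
(a) We have
$K_t^{(\infty)}(x,y)=\frac1{2\pi}\int_{-t/2}^{t/2}e^{is(x-y)}ds$. So
$K_t^{(\infty)}-K_k^{(\infty)}$ is semidefinite, and its trace norm on $L^2(I)$
is $\theta\abs{t-k}/2\pi$. Pass from $K_t^{(N/t)}$ to $K_k$ through $K_t$,
$K_t^{(\infty)}$ and $K_k^{(\infty)}$. By \eqref{E:first} and
\eqref{E:real-m},
\[
d_{TV}(Q_t,\chi_k|_I)\le\frac{3\theta^2}{16\pi}+\frac{\theta\abs{t-k}}{2\pi}.
\]
Average over $t=T$, and use Lemma \ref{T:T} and Proposition \ref{T:mixture}.

(b) If $\theta\sqrt{\log\ell}\to0$, then $\varepsilon\to0$ by (a). Now fix
$\gamma>0$ and suppose $\theta=\gamma/\sqrt{\log\ell}$. Choose a smooth $f$
supported in $(-\frac12,\frac12)$ with $\int f=2\pi^2$, and consider the
statistic
\[
Y=\sum_xf(x/\theta)-\pi k\theta .
\]
Under $\chi_k$, it converges in law to $N(0,\sigma^2)$.

Under $Q_t$, apply Soshnikov's theorem with $R=N/(t\theta)$. Along any sequence
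with $\abs{t-k}\le\sqrt\ell$, we have $R\to\infty$ and $R/N\to0$. So
$Y-\pi\theta(t-k)$ converges in law to $N(0,\sigma^2)$, uniformly over such
$t$. By Lemma \ref{T:T}, $\pi\theta(T-k)\Rightarrow\gamma G$. Thus under
$\E Q_T$ the statistic $Y$ converges in law to $N(0,\sigma^2+\gamma^2)$. By
Proposition \ref{T:mixture}, the same holds under $\xi_{N,k}$. Consequently
\[
\liminf\varepsilon\ge d_{TV}\bigl(N(0,\sigma^2),N(0,\sigma^2+\gamma^2)\bigr).
\]
Since $\varepsilon$ increases with the arc, this holds along any subsequence
with $\theta\sqrt{\log\ell}\ge\gamma$. The right side is positive and tends to
$1$ as $\gamma\to\infty$, which proves (b).

(c) Let $F(s)=(e^{2\pi is}-1)\one_{[0,1]}(s)$. This is a Lipschitz function
with integral $-1$. Put $S(t)=t+\sum_{x\in X^0}F(x/t)$ for $0<t<N$. Then
\[
\Bigl|\sum_{x\in\xi_{N,k}}e^{ix}\Bigr|=\abs{k-T+S(T)},
\]
so by Lemma \ref{T:T} it suffices to show that $S(T)$ is tight.

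For bounded $g$, the mean of $\sum_{x\in X^0}g(x)$ is within $\norm g_\infty$
of $\int g$, and $\norm{[g,\Pi^0]}_2\le\norm{[g,\Pi]}_2+2\norm g_\infty$. Taking
$g(x)=F(x/k)$ and using Lemma \ref{T:variance}(b), we get $\E\abs{S(k)}\le C$.

The function $S$ is locally Lipschitz. For almost every $t$,
\[
S'(t)=1+\sum_{x\in X^0}g_t(x),\qquad g_t(x)=-\frac x{t^2}F'(x/t).
\]
Here $g_t$ is supported in $[0,t]$, $\norm{g_t}_\infty\le2\pi/t$, and
$\int g_t=-1$. So $S'(t)$ has mean $O(1/t)$, and by \eqref{E:var} its variance
is at most $\int\abs{g_t}^2\le4\pi^2/t$. Thus $\E\abs{S'(t)}\le C/\sqrt t$ for
$t\ge1$. Since $k\ge\ell$, for large $\ell$ we obtain
\[
\E\sup_{\abs{t-k}\le\sqrt\ell}\abs{S(t)}
\le\E\abs{S(k)}+\int_{k-\sqrt\ell}^{k+\sqrt\ell}\E\abs{S'(t)}\,dt\le C .
\]
Finally, $\Prob[\abs{T-k}>\sqrt\ell]\to0$ by Lemma \ref{T:T}.
\end{proof}

\section{The orthogonal and symplectic ensembles}\label{S:other}

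We close with the circular orthogonal and symplectic ensembles (COE and CSE).
Define $\cM_A$ and $\cM_A^{(m)}$ in the same way as $\cN_A$ and $\cN_A^{(m)}$,
using either of these ensembles with $n$ and $mn$ distinct eigenvalues.

\begin{prop}\label{T:other}
Let $m\ge2$ be an integer, and let $A$ be an interval of length
$\theta\le d<2\pi$. For both the COE and the CSE,
\[
d_{TV}\bigl(\cM_A,\cM_A^{(m)}\bigr)\le W_1\bigl(\cM_A,\cM_A^{(m)}\bigr)
\le\frac{C_d\,\theta^2}{\sqrt{\log(2+n\theta)}} .
\]
\end{prop}

\begin{proof}
We first compare two Bernoulli sums $S_0$ and $S_1$, with parameters
$\lambda_j$ and $\lambda_j+\delta_j$, and with variances at least $v$. Let
$S_t$ have parameters $\lambda_j+t\delta_j$, and let $S_t^{(j)}$ omit the $j$th
summand. By concavity, $\var S_t\ge v$. For $1$-Lipschitz $f$, put
$h(x)=f(x+1)-f(x)$. Then $\frac d{dt}\E f(S_t)=\sum_j\delta_j\E h(S_t^{(j)})$,
and Lemma \ref{T:smooth} gives
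$|\E h(S_t^{(j)})-\E h(S_t)|\le C/\sqrt{1+v}$. Therefore
\begin{equation}\label{E:Bernoulli}
W_1(S_0,S_1)\le\Bigl|\sum_j\delta_j\Bigr|
+\frac{C}{\sqrt{1+v}}\sum_j\abs{\delta_j}.
\end{equation}

Consider the COE, and take $A=[-\theta/2,\theta/2]$ by rotation invariance. We
use a decimation theorem of Bornemann and Forrester (see the section on
circular ensembles in \cite{BF}). List the absolute values of the eigenangles
of the $N\times N$ COE in increasing order. Those in odd positions form a
determinantal process on $(0,\pi)$ with kernel $K_N(x,y)+K_N(x,-y)$. Those in
even positions form one with kernel $K_N(x,y)-K_N(x,-y)$. These are the
eigenangle processes of the two components of the orthogonal group $O(N+1)$.

It follows that $\lceil\cM_A/2\rceil$ and $\lfloor\cM_A/2\rfloor$ are
distributed as Bernoulli sums. Their parameters are the eigenvalues of $K_n$ on
the even and on the odd functions in $L^2(A)$, respectively. The same holds for
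$\cM_A^{(m)}$ and $K_n^{(m)}$. Splitting the series for $W_1$ by parity gives
\[
W_1\bigl(\cM_A,\cM_A^{(m)}\bigr)
=W_1\bigl(\lceil\cM_A/2\rceil,\lceil\cM_A^{(m)}/2\rceil\bigr)
+W_1\bigl(\lfloor\cM_A/2\rfloor,\lfloor\cM_A^{(m)}/2\rfloor\bigr).
\]

Apply \eqref{E:Bernoulli} to each term, with the eigenvalues in decreasing
order. By Lidskii's inequality and \eqref{E:real-m},
$\sum_j\abs{\delta_j}\le\Vert K_n-K_n^{(m)}\Vert_1\le C_d\theta^2$. Since $g_m$
is nonnegative and increasing, the second mean value theorem gives
\[
\Bigl|\sum_j\delta_j\Bigr|
=\frac1{2\pi}\Bigl|\int_0^{\theta/2}\sin(nx)\,g_m(2x)\,dx\Bigr|
\le C_d\,\theta\min\{\theta,1/n\}.
\]
The variances of $\lceil\cM_A/2\rceil$ and $\lfloor\cM_A/2\rfloor$ add up to
$\var\cN_A$. Their standard deviations differ by at most $\frac12$, because the
variables themselves differ by $0$ or $1$. The same is true with the
superscript $(m)$. By Lemma \ref{T:variance}(a), we can therefore take $v$ with
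$1+v\ge\log(2+n\theta)/C_d$. This proves the bound for the COE.

By a theorem of Mehta and Dyson \cite{MD}, the CSE with $N$ distinct
eigenvalues is obtained from the $2N\times2N$ COE by keeping one of the two
classes of alternate eigenvalues, chosen by a fair coin. So the law of the CSE
count is the equal mixture of the laws of the two halves
$\lceil\cdot/2\rceil$ and $\lfloor\cdot/2\rfloor$ of the corresponding COE
count. The bounds just proved, with $2n$ in place of $n$, complete the proof.
\end{proof}

\end{document}
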